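\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\negl}{O(N^{-\infty})}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}

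\title{Master fields for multi-matrix quantum mechanics\\ and the real-time 't~Hooft limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schr\"odinger evolution of several coupled Hermitian $N\times N$ matrices with a polynomial single-trace potential, started from a Gaussian state. We prove a weak--strong stability principle between this evolution and its master field, a solution of the classical equations of motion in the Cuntz--Toeplitz algebra. As long as the master field exists, all multi-time correlation functions converge as $N\to\infty$, factorize, and have a complete expansion in powers of $N^{-2}$. This holds for every potential whose normalized trace is bounded below, including the Yang--Mills potential. When the leading part of the potential is a sum of fourth powers of the matrices, we show that the master field is global. For these models the 't~Hooft limit therefore exists at all times and at every coupling. They include matrix $\phi^4$ theory on a lattice of any dimension, whose volume may grow like any power of $N$.
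\end{abstract}

\tableofcontents

\section{Introduction}

The idea that a quantum theory of $N\times N$ matrices simplifies as $N\to\infty$ goes back to 't~Hooft \cite{tH}, who ordered its Feynman diagrams by genus. Witten \cite{Wi} proposed that the limit is described by a single configuration, the \emph{master field}. Yaffe \cite{Ya} interpreted it as a classical limit in which $N^{-2}$ plays the role of Planck's constant. We prove these predictions for the real-time evolution generated by the Hamiltonian
\begin{equation}\label{H}
H=N\Tr\Big(\frac12\sum_{j=1}^dP_j^2+V(X_1,\dots,X_d)\Big),\qquad
[(X_j)_{ab},(P_k)_{ce}]=\frac{\ii}{N}\,\delta_{jk}\delta_{ae}\delta_{bc}.
\end{equation}
Here the $X_j$ are Hermitian matrices and $V$ is a noncommutative polynomial which does not depend on $N$. In terms of the cyclic derivatives $\cD_jV$, the Heisenberg equations are
\begin{equation}\label{Heis}
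\dot X_j=P_j,\qquad \dot P_j=-\cD_jV(X).
\end{equation}
The initial state is the normalized Gaussian
\begin{equation}\label{psi}
\psi(X)=\mathrm{const}\cdot\exp\Big(-\frac N2\sum_{j,k}\Gamma_{jk}\Tr X_jX_k\Big),
\end{equation}
where $\Gamma$ is a complex symmetric $d\times d$ matrix with positive definite real part. A typical case is a quench, in which the interaction is switched on in the ground state of a free theory. The two main examples of potentials are the quartic models
\begin{equation}\label{quartic}
V=\frac12\sum_{j}\lambda_jx_j^4+V_0,\qquad \lambda_j>0,\quad \deg V_0\le3,
\end{equation}
which contain matrix chains and lattice matrix $\phi^4$ theory, and the Yang--Mills potential
\begin{equation}\label{YM}
V=\frac{\omega^2}2\sum_jx_j^2-\frac\lambda4\sum_{j,k}[x_j,x_k]^2,\qquad \omega\ge0,\quad\lambda>0 .
\end{equation}

For $d=1$ the invariant sector of \eqref{H} reduces to free fermions, as shown by Br\'ezin, Itzykson, Parisi and Zuber \cite{BIPZ}. No such reduction is available for general coupled matrices. At a formal level it has long been understood that master fields act on a full Fock space and obey the classical equations of motion; see Haan \cite{Ha}, Gopakumar and Gross \cite{GG}, and Halpern and Schwartz \cite{HS}. The last paper treats matrix quantum mechanics and is the closest to ours. It takes large $N$ factorization as an input. Formal corrections to large $N$ time evolution are studied in \cite{RY}, and numerical master fields in \cite{dMK,Ma}. The rigorous theory, which starts with Voiculescu \cite{Vo}, is mostly concerned with matrix integrals and their Langevin dynamics. There one has convergence and genus expansions at small coupling \cite{GMS,MS}, and convergence under convexity assumptions \cite{GS}. Semiclassical theorems such as Hepp's \cite{He} do not apply to \eqref{H}: the number of degrees of freedom diverges, and the quantum fluctuations of $X_j$ are of order one in operator norm. We know of no earlier proof of the real-time 't~Hooft limit for coupled models of the form \eqref{quartic} or \eqref{YM}, even for short times.

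Our aim is to obtain this limit, with all its corrections in $N^{-2}$, without expanding in the coupling. For \eqref{quartic} we obtain it for all times, with no smallness or convexity assumption. For general potentials, including \eqref{YM}, we obtain it throughout the lifespan of the master field. This lifespan is always positive. We do not know whether it is infinite for \eqref{YM}.

There are two obstacles. First, the matrices $X_j(t)$ are unbounded operators, and conservation of an energy of order $N^2$ does not prevent an eigenvalue from escaping to infinity as $N\to\infty$. Second, the natural state on matrices with operator entries is not a trace. In an expression such as $(X-Y)Y^2$, the factors to the right of $X-Y$ therefore cannot be estimated by their operator norm. We follow the weak--strong principle of Dafermos \cite{Da} and DiPerna \cite{DP}, in which all the regularity is required of only one of the two solutions being compared. We realize the relations of the Cuntz--Toeplitz algebra exactly on the Hilbert space of the finite system. This turns the master field into a bounded solution of \eqref{Heis} on that space, and this solution nearly commutes with a slowly varying exponential of the particle number. In the corresponding weighted norm the factors on the right are bounded, and a Gronwall argument applies. The expansion in $N^{-2}$ then follows by the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV,CGV}. For expansions of smooth functions of Gaussian random matrices see also Parraud \cite{Pa} and Collins and Nagatsu \cite{CN}.

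To reach all times we need a bound on the master field in operator norm, which the energy does not provide. The matrix equation $\ddot x=-2x^3$ is known to be integrable \cite{In,BC}. We use an identity of Lax type for it, which shows that $\|\dot x+\ii x^2\|$ is conserved. Coupling destroys this conservation law, but for \eqref{quartic} the same quantity grows at most exponentially. The bound does not depend on the number of matrices, which allows us to take the thermodynamic limit together with the large $N$ limit.

Section~\ref{S2} fixes the setting and states the main theorems. The master field is constructed in Section~\ref{S3}. Section~\ref{S4} proves the stability principle and the 't~Hooft limit, and Section~\ref{S5} applies them to lattice field theory.

\section{Mathematical Framework and Main Results}\label{S2}

The letter $C$ stands for constants whose value may vary between occurrences. They never depend on $N$ or on $d$. The norm of a tuple of operators is the largest norm of its components.

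\subsection{Analytic framework}

Polynomials in $x_1,\dots,x_d$ are noncommutative, with the involution $x_j^*=x_j$. The cyclic derivative of a monomial $q$ is $\cD_jq=\sum_{q=q_1x_jq_2}q_2q_1$. Let $|V|_{\rm loc}$ be the maximum over $j$ of the sum of the absolute values of the coefficients of those monomials of $V$ which contain $x_j$. We assume that, for some $L\ge2$,
\begin{equation}\label{hypV}
V=V^*,\quad V(0)=0,\quad \deg V\le L,\quad |V|_{\rm loc}\le L,\quad \Tr V(X)\ge-LdN,
\end{equation}
the last inequality holding for all $N$ and all tuples of Hermitian $N\times N$ matrices. The absolute values of the coefficients of $\cD_jV$ then sum to at most $L^2$.

The potential \eqref{YM} is nonnegative. For \eqref{quartic} the lower bound follows from the inequalities of H\"older and Young, which give
\begin{equation}\label{holder}
|\Tr X_{j_1}\cdots X_{j_k}|\le\epsilon\sum_{l=1}^k\Tr X_{j_l}^4+C_\epsilon N\qquad(1\le k\le3,\ \epsilon>0).
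\end{equation}
The resulting constant depends only on $|V_0|_{\rm loc}$ and $\min_j\lambda_j$.

We shall use the following consequence of Markov's inequality, as in \cite{CGTV}.

\begin{Lemma}\label{markov}
Let $\cP$ be a complex polynomial in one variable of degree at most $D\ge1$, and let $N_*\ge4D^2$ be an integer. If $|\cP(N^{-2})|\le B$ for all integers $N\ge N_*$, then
\[
\sup_{[0,N_*^{-2}]}|\cP^{(k)}|\le2B\,(2D^2N_*^2)^k\qquad(k\ge0).
\]
\end{Lemma}

\begin{proof}
On $[0,N_*^{-2}]$, Markov's inequality \cite{BE} states that $\sup|\cP'|\le2D^2N_*^2\sup|\cP|$. Every point of this interval is within $N_*^{-3}$ of some $N^{-2}$ with $N\ge N_*$. Hence $\sup|\cP|\le B+\frac12\sup|\cP|$. Now apply Markov's inequality $k$ times.
\end{proof}

\subsection{Quantum framework}

Let $(T_\alpha)$ be an orthonormal basis of the Hermitian $N\times N$ matrices for the product $\Tr(AB)$. It satisfies
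\begin{equation}\label{complete}
\sum_\alpha(T_\alpha)_{ab}(T_\alpha)_{ce}=\delta_{ae}\delta_{bc}.
\end{equation}
Put $\cH=L^2(\R^{dN^2})$, with coordinates $y=(y_{j\alpha})$, and $\cK=\C^N\otimes\cH$. We write $\cS$ for the Schwartz functions in either space. The position and momentum matrices are the operators on $\cK$ given by
\[
X_j=\sum_\alpha T_\alpha\otimes y_{j\alpha},\qquad P_j=-\frac\ii N\sum_\alpha T_\alpha\otimes\partial_{j\alpha},\qquad Z=(Z_1,\dots,Z_{2d})=(X,P).
\]
An operator $B$ on $\cK$ is a matrix of operators $B_{ab}$ on $\cH$. Its normalized partial trace is $\tr B=N^{-1}\sum_aB_{aa}$, and $\|\tr B\|\le\|B\|$. Operators on $\cH$ act on $\cK$ componentwise.

The Hamiltonian \eqref{H} is
\[
H=H_v:=-\frac1{2N}\Delta+v,\qquad v=N\Tr V(X).
\]
A Schr\"odinger operator whose potential is smooth and bounded below is essentially self-adjoint on $C_c^\infty$ \cite[Theorem X.28]{RS}. We set $U(t)=e^{-\ii tH}$ and $Z_j(t)=U(t)^*Z_jU(t)$. These operators preserve $\cS$, by Lemma~\ref{crude} below.

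\begin{Definition}[Correlation functions]
A \emph{word} of length $k\ge1$ is a sequence $w=((j_1,t_1),\dots,(j_k,t_k))$ with $1\le j_l\le2d$ and $t_l\in\R$. The associated observable is
\[
O_w=\tr\big(Z_{j_1}(t_1)\cdots Z_{j_k}(t_k)\big).
\]
We write $\langle O\rangle=\langle\psi,O\psi\rangle$. The \emph{correlation functions} are the numbers $\langle O_{w_1}\cdots O_{w_r}\rangle$, and the \emph{connected} ones are
\[
\kappa_r(O_1,\dots,O_r)=\sum_{\mathfrak p}(-1)^{|\mathfrak p|-1}(|\mathfrak p|-1)!\prod_{I\in\mathfrak p}\Big\langle\prod_{l\in I}O_l\Big\rangle .
\]
Here $\mathfrak p$ runs over the partitions of $\{1,\dots,r\}$, and the product over each block is taken in increasing order.
\end{Definition}

No ordering of the times is assumed, so out-of-time-order correlators are included.

\subsection{Gaussian states}

Let $\Gamma_1=\operatorname{Re}\Gamma$, and define
\[
A=(2\Gamma_1)^{-1/2}(\Gamma X+\ii P),\qquad A_j=\sum_\alpha T_\alpha\otimes a_{j\alpha},
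\]
where $d\times d$ matrices act on the index $j$. The operators $a_{j\alpha}$ commute with one another, annihilate $\psi$, and satisfy $[a_{j\alpha},a_{k\beta}^*]=N^{-1}\delta_{jk}\delta_{\alpha\beta}$. Solving for $X$ and $P$ gives
\begin{equation}\label{Lambda}
Z_j=\sum_{k=1}^d\big(\Lambda_{jk}A_k^*+\overline{\Lambda_{jk}}A_k\big),\qquad
\Lambda=\begin{pmatrix}(2\Gamma_1)^{-1/2}\\ \ii\Gamma(2\Gamma_1)^{-1/2}\end{pmatrix}.
\end{equation}
We take $L$ so large that also
\begin{equation}\label{hypG}
\max_j\sum_k|\Lambda_{jk}|\le L .
\end{equation}

The operators $a_{j\alpha}$ identify $\cH$ with the bosonic Fock space over $\C^d\otimes M_N(\C)$, with vacuum $\psi$ and number operator $\cN=N\sum a_{j\alpha}^*a_{j\alpha}$. We call the eigenspace $\{\cN=n\}$, in $\cH$ or in $\cK$, the $n$-th \emph{level}. It is a finite-dimensional subspace of $\cS$. A vector has \emph{level at most $n$} if it belongs to the spectral subspace $\{\cN\le n\}$.

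The next lemma is the usual genus expansion of Gaussian moments; see \cite{tH,MiS}.

\begin{Lemma}\label{wick}
Let $Q_1,\dots,Q_r$ be polynomials in $2d$ variables whose degrees sum to at most $D$. There is a polynomial $\cP$ of degree at most $D$, determined by the $Q_l$ and by $\gamma=\overline\Lambda\Lambda^{\mathsf T}$, such that
\[
\langle\tr Q_1(Z)\cdots\tr Q_r(Z)\rangle=\cP(N^{-2})\qquad\text{for all }N.
\]
The connected function of $\tr Q_1(Z),\dots,\tr Q_r(Z)$ is a polynomial in $N^{-2}$ divisible by $(N^{-2})^{r-1}$.
\end{Lemma}

\begin{proof}
By multilinearity and $\tr1=1$, it suffices to treat monomials of positive degree, with total degree $D$. From \eqref{complete} and \eqref{Lambda},
\[
\langle(Z_j)_{ab}(Z_k)_{ce}\rangle=N^{-1}\gamma_{jk}\delta_{ae}\delta_{bc}.
\]
Wick's theorem for the Fock vacuum writes the expectation as a sum over pairings of the $D$ letters. Each pair is contracted in the order in which it occurs. A pairing defines an oriented ribbon graph with $r$ vertices, $D/2$ edges and, say, $F$ faces. It contributes a product of entries of $\gamma$ times $N^{F-D/2-r}=N^{\chi-2r}$, where $\chi$ is the Euler characteristic. The integer $\chi$ is even, and $0\le2r-\chi\le r+D/2\le2D$. The connected function is the sum over connected graphs, for which $\chi\le2$.
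\end{proof}

\subsection{Master fields}

Let $\ell_1,\dots,\ell_d$ be the left creation operators on the full Fock space $\bigoplus_{n\ge0}(\C^d)^{\otimes n}$. They satisfy $\ell_j^*\ell_k=\delta_{jk}$. The $C^*$-algebra $\cT_d$ which they generate is the Cuntz--Toeplitz algebra, and $\varphi$ denotes its vacuum state. We use its universal property \cite{Co,Cu}: if bounded operators $S_1,\dots,S_d$ on a Hilbert space satisfy $S_j^*S_k=\delta_{jk}$, then there is a unital $*$-representation $\pi$ of $\cT_d$ with $\pi(\ell_j)=S_j$.

\begin{Definition}[Master field]
A \emph{master field} on $[-T,T]$ is a norm-$C^1$ curve $z=(x,p)$ of $2d$-tuples of self-adjoint elements of $\cT_d$ such that
\begin{equation}\label{master}
\dot z=b(z):=(p,-\cD V(x)),\qquad z_j(0)=\sum_k\big(\Lambda_{jk}\ell_k+\overline{\Lambda_{jk}}\ell_k^*\big).
\end{equation}
For a word $w$ we put $z_w=z_{j_1}(t_1)\cdots z_{j_k}(t_k)$.
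\end{Definition}

\subsection{Statements of main results}

The first theorem concerns the limiting equation.

\begin{Theorem}\label{exist}
Assume \eqref{hypV} and \eqref{hypG}. The master field is unique, and the following statements hold with constants $c,C>0$ that depend only on $L$.
\begin{enumerate}
\item[(a)] It exists, with $\|z(t)\|\le C$, for $|t|\le c$.
\item[(b)] If $V=\frac12\sum_jx_j^2+\lambda V_1$ with $\lambda>0$, $\deg V_1\le L$ and $|V_1|_{\rm loc}\le L$, then it exists, with $\|z(t)\|\le C$, for $|t|\le c/\lambda$.
\item[(c)] If $V$ has the form \eqref{quartic} with $\lambda_j\ge1/L$, then it exists for all $t\in\R$, and $\|z(t)\|\le Ce^{C|t|}$.
\end{enumerate}
\end{Theorem}

The second theorem says that the quantum evolution follows the master field for as long as the latter exists.

\begin{Theorem}['t~Hooft limit]\label{limit}
Assume \eqref{hypV} and \eqref{hypG}, and suppose that the master field exists on $[-T,T]$ with $\|z(t)\|\le R$. Let $m,G\ge1$ be integers and $\delta\in(0,1]$. There are $C$ and $N_0$, depending only on $L,R,T,m,G,\delta$, such that the following holds whenever $N\ge N_0$ and $d\le N^L$. Let $w_1,\dots,w_r$ be words of total length at most $m$, with times in $[-T,T]$.
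\begin{enumerate}
\item[(a)] There are numbers $c_g=c_g(w_1,\dots,w_r)$, independent of $N$ and $G$, such that $|c_g|\le C$ for $g<G$ and
\begin{equation}\label{expansion}
\Big|\langle O_{w_1}\cdots O_{w_r}\rangle-\sum_{g=0}^{G-1}\frac{c_g}{N^{2g}}\Big|\le\frac C{N^{2G}},\qquad c_0=\prod_{l=1}^r\varphi(z_{w_l}).
\end{equation}
\item[(b)] There is a number $\kappa$, independent of $N$ and with $|\kappa|\le C$, such that
\[
\big|N^{2r-2}\kappa_r(O_{w_1},\dots,O_{w_r})-\kappa\big|\le CN^{-2}.
\]
\item[(c)] Let $|t|\le T$. Under the measure $|U(t)\psi|^2\,dy$, the probability that some $X_j$ has an eigenvalue at distance at least $\delta$ from $\spec x_j(t)$ is at most $CN^{-G}$.
\end{enumerate}
\end{Theorem}

For a fixed model the condition $d\le N^L$ holds for all large $N$. The two theorems and \eqref{holder} therefore give an unconditional result.

\begin{Corollary}
Let $V$ be any self-adjoint polynomial of the form \eqref{quartic}, and let $\psi$ be any Gaussian state \eqref{psi}. Then the conclusions of Theorem~\ref{limit} hold for every $T<\infty$.
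\end{Corollary}

\begin{Remark}
By part (b), the joint moments of the fluctuations $N(O_w-\langle O_w\rangle)$ converge, and their limits obey Wick's rule. Moreover, solutions of a polynomial differential equation in a Banach space are analytic in time. For \eqref{quartic}, the planar correlation functions $\varphi(z_w)$ are therefore real analytic in the times $t_l\in\R$.
\end{Remark}

\section{Proof of Theorem~\ref{exist}}\label{S3}

On each ball of $\cT_d^{2d}$, the map $b$ is bounded and Lipschitz, with constants that depend only on $L$ and the radius. It commutes with taking adjoints, because $V=V^*$. Since $\|z(0)\|\le2L$, the Picard--Lindel\"of theorem gives uniqueness and part (a). It also shows that the solution is self-adjoint and can be continued for as long as it stays bounded. It remains to prove a priori bounds. We consider $t\ge0$; negative times are treated in the same way.

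We use the fact that $\max(\|u\|,\|u'\|)\le\|u+\ii u'\|$ for self-adjoint $u,u'$. In case (b),
\[
\frac d{dt}\big(e^{-\ii t}(p_j+\ii x_j)\big)=-\lambda e^{-\ii t}\cD_jV_1(x).
\]
The quantity $\max_j\|p_j+\ii x_j\|$ is initially at most $4L$. While it is at most $4L+1$, it grows at a rate of at most $\lambda L^2(4L+1)^L$. This proves (b).

In case (c) we have $\dot p_j=-2\lambda_jx_j^3-\cD_jV_0(x)$. Define
\[
B_j=p_j+\ii\sqrt{\lambda_j}\,x_j^2 .
\]
Then
\begin{equation}\label{lax}
\dot B_j=\ii\sqrt{\lambda_j}\,(x_jp_j+p_jx_j)-2\lambda_jx_j^3-\cD_jV_0(x)
=\ii\sqrt{\lambda_j}\,(x_jB_j+B_jx_j)-\cD_jV_0(x).
\end{equation}
Let $u_j$ and $\tilde u_j$ solve the linear equations
\[
\frac{du_j}{dt}=-\ii\sqrt{\lambda_j}\,u_jx_j,\qquad \frac{d\tilde u_j}{dt}=-\ii\sqrt{\lambda_j}\,x_j\tilde u_j,\qquad u_j(0)=\tilde u_j(0)=1 .
\]
They are unitary, since $x_j$ is self-adjoint. By \eqref{lax},
\[
\frac d{dt}(u_jB_j\tilde u_j)=-u_j\,\cD_jV_0(x)\,\tilde u_j .
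\]
Put $\beta(t)=\max_j\|B_j(t)\|$. Then $\|p_j\|\le\beta$ and $\|x_j\|^2=\|x_j^2\|\le\sqrt L\,\beta$. The polynomials $\cD_jV_0$ have degree at most two, so
\[
\beta(t)\le\beta(0)+L^2\int_0^t\big(1+\sqrt L\,\beta(s)\big)\,ds .
\]
Finally $\beta(0)\le C$, because $\lambda_j\le2L$. Gronwall's inequality proves (c). \qed

\section{Weak--Strong Stability Principle}\label{S4}

This section proves Theorem~\ref{limit}, whose hypotheses are assumed throughout. Constants may depend on $L,R,T,m,G,\delta$ and on the orders of the derivatives and moments under consideration. Unless stated otherwise, $N$ is large and $d\le N^L$. The notation $\negl$ means a bound $C_aN^{-a}$ for every $a$, uniformly in $|t|\le T$.

We begin with bounds that lose powers of $N$. For $\xi\in\cS$, let $\|\xi\|_k$ be the largest $L^2$ norm of a vector obtained by applying at most $k$ of the operators $y_{j\alpha}$, $\partial_{j\alpha}$ to $\xi$. Integration by parts gives
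\begin{equation}\label{interp}
\|\xi\|_k^2\le\|\xi\|\,\|\xi\|_{2k}.
\end{equation}
A family of vectors is \emph{tempered} if $\|\xi\|_k\le C_kN^{C_k}$ for all $k$, and \emph{negligible} if $\|\xi\|_k=\negl$ for all $k$. By \eqref{interp}, a tempered family with $\|\xi\|=\negl$ is negligible. By \eqref{Lambda} and \eqref{hypG}, unit vectors of level at most $N$ are tempered. The operators $Z_j$ preserve both classes.

The following lemma shows that $U(t)$ preserves them as well. It is a quantitative form of a standard argument on invariant domains; compare \cite{RaS}.

\begin{Lemma}\label{crude}
Let $v$ be a smooth real function on $\R^{dN^2}$ with $v\ge-CN^C$ and $|\partial^\beta v|\le C_kN^{C_k}\langle y\rangle^{C_k}$ for $|\beta|\le k$, where $\langle y\rangle=(1+|y|^2)^{1/2}$. For $\xi\in\cS$, the curve $t\mapsto e^{-\ii tH_v}\xi$ is $C^1$ with values in $\cS$. For each $k$ there is $k'$ such that
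\[
\|e^{-\ii tH_v}\xi\|_k\le CN^C\|\xi\|_{k'}\qquad(|t|\le T).
\]
\end{Lemma}

\begin{proof}
After adding a constant we may assume $v\ge0$. Let $\rho=\min(\langle y\rangle,\rho_0)$ with $\rho_0\ge1$. Multiplication by $\rho$ preserves the form domain of $H_v$, and $|\nabla\rho|\le1\le\rho$. For $u\in D(H_v)$ and an integer $a\ge0$, the real part of $\langle\rho^{2a}u,H_vu\rangle$ gives
\[
\|\rho^a\nabla u\|^2\le2N\|\rho^au\|\,\|\rho^aH_vu\|+2a\|\rho^au\|\,\|\rho^a\nabla u\|,
\]
and hence
\begin{equation}\label{elliptic}
\|\rho^a\nabla u\|\le C_aN\big(\|\rho^au\|+\|\rho^aH_vu\|\big).
\end{equation}
Put $\xi_l(t)=e^{-\ii tH_v}H_v^l\xi$. The imaginary part of $\langle\rho^{2a+2}\xi_l,H_v\xi_l\rangle$ gives
\[
\Big|\frac d{dt}\|\rho^{a+1}\xi_l\|^2\Big|\le\frac{2a+2}N\|\rho^{a+1}\xi_l\|\,\|\rho^a\nabla\xi_l\| .
\]
Together with \eqref{elliptic}, this yields
\[
\|\rho^{a+1}\xi_l(t)\|\le\|\rho^{a+1}\xi_l(0)\|+C_aT\sup_{|s|\le T}\big(\|\rho^a\xi_l(s)\|+\|\rho^a\xi_{l+1}(s)\|\big).
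\]
The norms $\|\xi_l(t)\|$ are constant, and the number of coordinates is at most $N^{L+2}$. Induction on $a$, followed by $\rho_0\to\infty$, proves the case $\beta=0$ of
\begin{equation}\label{weighted}
\|\langle y\rangle^a\partial^\beta\xi_l(t)\|\le CN^C\|\xi\|_{k'},
\end{equation}
where $C$ and $k'$ depend on $a$, $l$ and $|\beta|$.

Suppose that \eqref{weighted} holds for all $a,l$ and all $|\beta|\le k$. For such $\beta$, the distributional identity
\[
\Delta\partial^\beta\xi_l=2N\partial^\beta(v\xi_l-\xi_{l+1})
\]
gives the same kind of bound for $\Delta\partial^\beta\xi_l$. Now apply \eqref{elliptic} with zero potential to $u=\partial^\beta\xi_l$. This proves \eqref{weighted} for derivatives of order $k+1$, and the stated estimate follows. The difference quotients in $t$ converge in $L^2$ and are bounded in every norm $\|\cdot\|_k$. By \eqref{interp} they converge in $\cS$, and the derivative is continuous in $\cS$ for the same reason.
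\end{proof}

\subsection{The strong solution}

The matrices $A_j^*$ satisfy the relations of the $\ell_j$ up to an error of size $\cN/N$. We correct them so that the relations hold exactly. Neither lemma in this subsection requires any relation between $d$ and $N$.

\begin{Lemma}\label{embed}
Let $1\le M\le N/2$ be an integer, and let $\Pi$ be the projection onto the levels at most $M$. There are a representation $\pi$ of $\cT_d$ on $\cK$ and a $2d$-tuple $Y^0$ of bounded self-adjoint operators on $\cK$ with the following properties.
\begin{enumerate}
\item[(a)] $Y_j^0\Pi=Z_j\Pi$. Consequently $q(Y^0)\xi=q(Z)\xi$ for every polynomial $q$ and every $\xi$ of level at most $M-\deg q$.
\item[(b)] $\|Y^0-\pi(z(0))\|\le2LM/N$.
\item[(c)] $\langle\tr\pi(u)\rangle=\varphi(u)$ for all $u\in\cT_d$.
\item[(d)] If $0\le\theta\le1$ and $W=\exp(\theta\min(\cN,M+1))$, then $\|WY^0W^{-1}-Y^0\|\le C\theta$.
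\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\cK_n$ be the $n$-th level. Consider the row operator
\[
\mathcal A:\cK_n^d\to\cK_{n+1},\qquad(\xi_k)\mapsto\sum_kA_k^*\xi_k .
\]
Since $\sum_\alpha T_\alpha^2=N$, the commutation relations give $\mathcal A^*\mathcal A=(A_jA_k^*)_{jk}=1+\mathcal J$, where
\[
\mathcal J=\sum_{j,k,\alpha,\beta}E_{jk}\otimes T_\alpha T_\beta\otimes a_{k\beta}^*a_{j\alpha}
\]
and the $E_{jk}$ are matrix units. View $\cK_n^d$ as a subspace of $(\C^d\otimes\C^N)\otimes(\C^d\otimes M_N(\C))^{\otimes n}$. Then $N\mathcal J$ is the restriction of a sum of $n$ operators, each acting on the first factor and on one of the $n$ particles. By \eqref{complete}, each of them acts as
\[
(e_k\otimes e_c)\otimes(e_j\otimes E_{ab})\longmapsto(e_j\otimes e_a)\otimes(e_k\otimes E_{cb}).
\]
This map permutes an orthonormal basis. Therefore $\|\mathcal J\|\le n/N$.

For $n\le M$, it follows that $\mathcal A(1+\mathcal J)^{-1/2}$ is an isometry from $\cK_n^d$ into $\cK_{n+1}$. Its distance from $\mathcal A$ is $\|(1+\mathcal J)^{1/2}-1\|\le M/N$. Define $S:\cK^d\to\cK$ by these isometries on $(\Pi\cK)^d$. On $((1-\Pi)\cK)^d$, let $S$ be any isometry into $\bigoplus_{n\ge M+2}\cK_n$; both spaces are separable and infinite-dimensional. Then $S$ is an isometry, so its components satisfy $S_j^*S_k=\delta_{jk}$. Let $\pi$ be the representation with $\pi(\ell_j)=S_j$, and put
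\[
\tilde S_k=A_k^*\Pi+S_k(1-\Pi),\qquad Y_j^0=\sum_k\big(\Lambda_{jk}\tilde S_k+\overline{\Lambda_{jk}}\tilde S_k^*\big).
\]

We have $\tilde S_k\Pi=A_k^*\Pi$. Since $\Pi S_k(1-\Pi)=0$, we also have $\tilde S_k^*\Pi=A_k\Pi$. This gives (a). The operator $(A_k^*-S_k)\Pi$ maps distinct levels to distinct levels, so $\|\tilde S_k-S_k\|\le M/N$. This gives (b). Each $S_k^*$ annihilates the vectors $e_a\otimes\psi$, and the products $\ell_{j_1}\cdots\ell_{j_n}\ell_{k_1}^*\cdots\ell_{k_{n'}}^*$ span a dense subspace of $\cT_d$. This gives (c). Finally, $W$ is constant on the levels above $M$, so
\[
W^{\pm1}\tilde S_kW^{\mp1}-\tilde S_k=(e^{\pm\theta}-1)A_k^*\Pi .
\]
As $\|A_k^*\Pi\|\le2$, this identity and its adjoint give (d).
\end{proof}

We denote by $\Phi_t$ the flow of $\dot Y=b(Y)$ on tuples of bounded, not necessarily self-adjoint, operators.

\begin{Lemma}\label{flow}
There is $\epsilon\in(0,1]$, and for $n\ge1$ and $|t|\le T$ there are $2d$-tuples of polynomials $q^{n,t}$ of degree at most $Cn^C$, with the following property. Let $\pi$ be any unital $*$-representation of $\cT_d$, and let $Y,Y'$ lie within $\epsilon$ of $\pi(z(0))$. Then the flow starting at $Y$ exists on $[-T,T]$, and
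\[
\|\Phi_t(Y)\|\le R+1,\qquad\|\Phi_t(Y)-\Phi_t(Y')\|\le C\|Y-Y'\|,\qquad\|q^{n,t}(Y)-\Phi_t(Y)\|\le2^{-n}.
\]
The constants $\epsilon$ and $C$ depend only on $L,R,T$.
\end{Lemma}

\begin{proof}
Let $B=B(L,R)$ bound $b$ and its Lipschitz constant on the ball of radius $R+3$. The curve $\pi(z(t))$ is a solution of norm at most $R$. Existence and the first two estimates therefore follow from Gronwall's inequality, with $\epsilon=e^{-BT}$.

Choose an integer $J\ge4BT$ and put $h=T/J$. For $\|Y\|\le R+2$, Picard iteration in complex time shows that $s\mapsto\Phi_s(Y)$ is holomorphic for $|s|<2h$, bounded by $R+3$, and $2$-Lipschitz in $Y$. Let $\mathcal L$ be the derivation on polynomials which sends the $j$-th variable to $b_j$. The Taylor polynomial of $\Phi_s(Y)$ of order $n$ is
\[
\Theta_{n,s}(Y)=\sum_{k=0}^n\frac{s^k}{k!}(\mathcal L^k\mathrm{id})(Y).
\]
It has degree at most $1+nL$ in $Y$. By Cauchy's estimates, it differs from $\Phi_s(Y)$ by at most $(R+3)2^{-n}$ when $|s|\le h$.

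Choose $n_0$ with $2^{n_0}\ge2^J(R+3)$, and let $q^{n,t}$ be the $J$-fold composition of $\Theta_{n+n_0,t/J}$ with itself. For $Y$ as in the statement, the error after $k$ steps satisfies $e_k\le2e_{k-1}+(R+3)2^{-n-n_0}$, with $e_0=0$. By induction, $e_k\le2^{-n}$ for $k\le J$, and all the iterates stay in the ball of radius $R+2$. The degree of $q^{n,t}$ is at most $(1+(n+n_0)L)^J$.
\end{proof}

\subsection{Stability inequality}

In this subsection and the next, we apply Lemma~\ref{embed} with
\[
M=\lfloor N^{1/2}\rfloor,\qquad\theta=N^{-1/4},
\]
and we put $Y(t)=\Phi_t(Y^0)$. The components of $Y(t)$ are self-adjoint. The curve $WY(t)W^{-1}$ solves the same polynomial equation as $Y(t)$. Lemmas~\ref{embed} and~\ref{flow} therefore give
\begin{equation}\label{Ybounds}
\|Y(t)\|\le R+1,\qquad\|Y(t)-\pi(z(t))\|\le CN^{-1/2},\qquad\|WY(t)W^{-1}-Y(t)\|\le C\theta .
\end{equation}
In particular, $WY_j(t)W^{-1}$ is a perturbation of size $C\theta$ of a self-adjoint operator, and so
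\begin{equation}\label{conj}
\|We^{\ii sY_j(t)}W^{-1}\|\le e^{C\theta|s|}\qquad(s\in\R).
\end{equation}

We first compare $Y(t)$ with a quantum evolution whose potential is truncated. Fix a real $f\in C_c^\infty(\R)$ with $f(x)=x$ on $[-R-2,R+2]$, and write $f(x)=\int\check f(s)e^{\ii sx}\,ds$. Set
\[
\hat v=N\Tr V(f(X_1),\dots,f(X_d)),\qquad\hat U(t)=e^{-\ii tH_{\hat v}},\qquad\hat Z(t)=(\hat X(t),\hat P(t))=\hat U(t)^*Z\hat U(t).
\]
Derivatives of order $k$ of the matrix $e^{\ii sX_j}$ in the coordinates $y$ have norm at most $|s|^k$. Thus Lemma~\ref{crude} applies to $\hat v$, as it does to $v$.

For any $d$-tuple $\Xi$ of self-adjoint operators, bounded or not, define
\begin{equation}\label{force}
F_j(\Xi)=\int_\R\int_0^1\ii s\check f(s)\,e^{\ii\sigma s\Xi_j}\,\cD_jV\big(f(\Xi_1),\dots,f(\Xi_d)\big)\,e^{\ii(1-\sigma)s\Xi_j}\,d\sigma\,ds ,
\end{equation}
the integrals being taken in the strong sense. The chain rule and cyclicity of the matrix trace give $N^{-1}\sum_\alpha T_\alpha\,\partial_{j\alpha}\hat v=F_j(X)$. Hence, on $\cS$,
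\begin{equation}\label{truncated}
\frac d{dt}\hat X_j(t)=\hat P_j(t),\qquad\frac d{dt}\hat P_j(t)=-F_j(\hat X(t)).
\end{equation}

Suppose that $\|\Xi\|\le R+1$, and put $B=\cD_jV(\Xi)$, which is self-adjoint. Then \eqref{force} is the derivative of $f(\Xi_j+\tau B)$ at $\tau=0$. For small real $\tau$ this function equals $\Xi_j+\tau B$, so $F_j(\Xi)=\cD_jV(\Xi)$. It follows that $Y(t)$ also solves \eqref{truncated}. Below, a function of $d$ operators evaluated at $Y(t)$ is understood to act on its first $d$ components.

By a \emph{Fourier function} we mean an expression
\[
\Psi(\Xi)=\int e^{\ii s_1\Xi_{j_1}}\cdots e^{\ii s_k\Xi_{j_k}}\,d\mu,\qquad\int(1+|s|)^a\,d|\mu|\le C_a\quad\text{for all }a.
\]
Here $\mu$ is a complex measure on the set of all $(k;j_1,\dots,j_k;s_1,\dots,s_k)$ with $k\le L+1$, and $|s|=\sum_l|s_l|$. Each $F_j$ is a Fourier function, with constants that depend only on $L$ and $f$. So is $\chi(\Xi_j)$ for $\chi\in C_c^\infty(\R)$.

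We measure the distance between the two solutions by
\[
\cE(t)=\max_{1\le j\le2d}\big\|(\hat Z_j(t)-Y_j(t))\,\Pi W^{-1}\big\| .
\]
The range of $\Pi$ is a finite-dimensional subspace of $\cS$, so $\cE$ is finite and continuous.

\begin{Proposition}[Weak--strong stability]\label{stab}
We have $\cE(t)=\negl$. Moreover, for every Fourier function $\Psi$,
\[
\big\|\big(\Psi(\hat X(t))-\Psi(Y(t))\big)W^{-1}\big\|=\negl .
\]
\end{Proposition}

\begin{proof}
Put $\eta=e^{-\theta M}$. Then $\eta=\negl$ and $\|(1-\Pi)W^{-1}\|\le\eta$. In the first two steps the time $t$ is fixed and omitted.

\medskip\noindent\textbf{Step 1:} Let $j\le d$ and $|s|\le1/\theta$. The range of $\Pi$ lies in the domain of $\hat X_j$. Differentiating $e^{\ii(s-\sigma)\hat X_j}\Pi e^{\ii\sigma Y_j}$ in $\sigma$, we obtain
\begin{equation}\label{duh}
e^{\ii s\hat X_j}\Pi-\Pi e^{\ii sY_j}=\ii\int_0^se^{\ii(s-\sigma)\hat X_j}(\hat X_j\Pi-\Pi Y_j)e^{\ii\sigma Y_j}\,d\sigma .
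\end{equation}
Write
\[
\hat X_j\Pi-\Pi Y_j=(\hat X_j-Y_j)\Pi+(1-\Pi)Y_j-Y_j(1-\Pi).
\]
Both $Y_j$ and $WY_jW^{-1}$ are bounded by \eqref{Ybounds}. Hence $\|(\hat X_j\Pi-\Pi Y_j)W^{-1}\|\le\cE+C\eta$. Multiply \eqref{duh} by $W^{-1}$ on the right and use \eqref{conj}. Removing the two projections on the left-hand side costs at most $C\eta$, again by \eqref{conj}. We conclude that
\begin{equation}\label{oneexp}
\big\|(e^{\ii s\hat X_j}-e^{\ii sY_j})W^{-1}\big\|\le C(1+|s|)(\cE+\eta).
\end{equation}

\medskip\noindent\textbf{Step 2:} We expand a difference of products so that every factor to the right of the difference belongs to the strong solution:
\[
\prod_{l=1}^ke^{\ii s_l\hat X_{j_l}}-\prod_{l=1}^ke^{\ii s_lY_{j_l}}
=\sum_{l=1}^k\Big(\prod_{l'<l}e^{\ii s_{l'}\hat X_{j_{l'}}}\Big)\big(e^{\ii s_l\hat X_{j_l}}-e^{\ii s_lY_{j_l}}\big)\Big(\prod_{l'>l}e^{\ii s_{l'}Y_{j_{l'}}}\Big).
\]
Multiply by $W^{-1}$ on the right. In each term the first product is unitary. If $|s|\le1/\theta$, the last product remains bounded after conjugation by $W$, by \eqref{conj}, and we can apply \eqref{oneexp}. If $|s|>1/\theta$, we bound the whole difference by $2$. That region has $|\mu|$-measure at most $C_a\theta^a$ for every $a$. Integration against $\mu$ gives
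\begin{equation}\label{lip}
\big\|\big(\Psi(\hat X)-\Psi(Y)\big)W^{-1}\big\|\le C\cE+\negl .
\end{equation}

\medskip\noindent\textbf{Step 3:} Lemma~\ref{embed}(a) gives $\cE(0)=0$. Subtract the equations \eqref{truncated} for $\hat Z$ and $Y$, and apply \eqref{lip} to $\Psi=F_j$. Since $\Pi$ commutes with $W$, we obtain
\[
\cE(t)\le C\Big|\int_0^t\cE(s)\,ds\Big|+\negl .
\]
Gronwall's inequality proves the first claim, and \eqref{lip} then proves the second.
\end{proof}

\subsection{Removal of the truncation}

Let $\cB_\delta(t)\subset\R^{dN^2}$ be the set of configurations in which some $X_j$ has an eigenvalue at distance at least $\delta$ from $\spec x_j(t)$.

\begin{Proposition}\label{remove}
Let $\xi$ be a unit vector of level at most $N^{1/4}$, in $\cH$ or in $\cK$. Then $\|\mathbf 1_{\cB_\delta(t)}\hat U(t)\xi\|=\negl$, and $U(t)\xi-\hat U(t)\xi$ is negligible. Both statements are uniform in $\xi$.
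\end{Proposition}

\begin{proof}
By taking components we may assume $\xi\in\cH$. Fix $j$ and $t$. Choose a real $\chi\in C_c^\infty(\R)$ which equals $1$ within distance $\delta/3$ of $\spec x_j(t)$ and vanishes at distance at least $\delta$. We obtain it by mollifying an indicator function, so its constants as a Fourier function depend only on $R$ and $\delta$. We have $\spec\pi(x_j(t))\subset\spec x_j(t)$. The second bound in \eqref{Ybounds} thus gives $\chi(Y_j(t))=1$ for large $N$.

Since $\|W(e_a\otimes\xi)\|\le e$, Proposition~\ref{stab} yields
\[
\int\Tr\big[(1-\chi(X_j))^2\big]\,|\hat U(t)\xi|^2\,dy=\sum_{a=1}^N\big\|\big(1-\chi(\hat X_j(t))\big)(e_a\otimes\xi)\big\|^2=\negl .
\]
The sum over $j$ of the traces on the left is at least $1$ on $\cB_\delta(t)$. There are $d\le N^L$ terms, so the first claim follows.

Outside $\cB_1(t)$ all the $X_j$ have norm at most $R+1$, and therefore $v=\hat v$. By the first claim with $\delta=1$ and Lemma~\ref{crude},
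\[
\|(v-\hat v)\hat U(t)\xi\|^2\le\|\mathbf 1_{\cB_1(t)}\hat U(t)\xi\|\,\|(v-\hat v)^2\hat U(t)\xi\|=\negl .
\]
Duhamel's formula gives $\|U(t)\xi-\hat U(t)\xi\|=\negl$. This difference is tempered by Lemma~\ref{crude}, so it is negligible.
\end{proof}

We can now replace each Heisenberg operator by a polynomial in the initial operators. Put $n(N)=\lceil(\log N)^2\rceil$. Then $2^{-n(N)}=\negl$, while the degree of $q^{n(N),t}$ is at most $C(\log N)^C$.

\begin{Corollary}\label{poly}
Let $\xi\in\cK$ be a unit vector of level at most $\frac12N^{1/4}$, and put $\xi'=q_j^{n(N),t}(Z)\xi$. Then $\|\xi'\|\le R+2$, and $Z_j(t)\xi-\xi'$ is negligible, uniformly in $\xi$ and $j$.
\end{Corollary}

\begin{proof}
For large $N$, the vector $\xi'$ has level at most $N^{1/4}$, and it equals $q_j^{n(N),t}(Y^0)\xi$ by Lemma~\ref{embed}(a). Lemma~\ref{flow} gives the bound on $\xi'$ and $\|\xi'-Y_j(t)\xi\|=\negl$. We have $\xi=\Pi W^{-1}(W\xi)$ and $\|W\xi\|\le e$, so Proposition~\ref{stab} implies
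\[
\|Z_j\hat U(t)\xi-\hat U(t)\xi'\|=\|\hat Z_j(t)\xi-\xi'\|=\negl .
\]
By Proposition~\ref{remove}, we may replace $\hat U(t)$ by $U(t)$ in both terms on the left. Thus $\|Z_j(t)\xi-\xi'\|=\negl$. This difference is tempered, and hence negligible.
\end{proof}

\subsection{Proof of Theorem~\ref{limit}}

Part (c) follows from Proposition~\ref{remove} with $\xi=\psi$. We prove (a) and (b).

For each word $w_l$, let $Q_l^n$ be the polynomial obtained by replacing every letter $(j,t)$ by $q_j^{n,t}$ and multiplying. By Lemma~\ref{wick} there are polynomials $\cP_n$ such that
\[
\cP_n(N^{-2})=\langle\tr Q_1^n(Z)\cdots\tr Q_r^n(Z)\rangle\qquad\text{for all }N .
\]

\medskip\noindent\textbf{Step 1:} We claim that
\begin{equation}\label{reduce}
\langle O_{w_1}\cdots O_{w_r}\rangle=\cP_{n(N)}(N^{-2})+\negl .
\end{equation}
For $\zeta\in\cH$ we have $(\tr B)\zeta=N^{-1}\sum_a(e_a^*\otimes1)B(e_a\otimes\zeta)$. Use this formula for each trace in $O_{w_1}\cdots O_{w_r}\psi$, and apply Corollary~\ref{poly} to the factors $Z_j(t)$ one at a time, from right to left. At each stage the vector is the sum of a negligible vector and a bounded vector of level at most $Cm(\log N)^C\le\frac12N^{1/4}$. The remaining factors preserve negligible vectors, by Lemma~\ref{crude}. This proves \eqref{reduce}.

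\medskip\noindent\textbf{Step 2:} Put $\cP_0=0$ and $\Delta_n=\cP_{n+1}-\cP_n$ for $n\ge0$. Choose an increasing sequence of positive integers $D_n\le C(n+1)^C$ such that $D_n$ bounds $\sum_l\deg Q_l^{n'}$ for all $n'\le n+1$.

Let $N$ be any integer with $N\ge2LD_n/\epsilon$, and apply Lemma~\ref{embed} with $M=D_n$. By part (a) of that lemma, we may replace $Z$ by $Y^0$ in the definitions of $\cP_n$ and $\cP_{n+1}$. By part (b), Lemma~\ref{flow} applies to $Y^0$. The partial trace is a contraction, so
\[
|\Delta_n(N^{-2})|\le C2^{-n}.
\]
This argument does not use $d\le N^L$. Set $N_n=\lceil\max(2LD_n/\epsilon,4D_n^2)\rceil$. Lemma~\ref{markov} gives
\begin{equation}\label{deriv}
\sup_{[0,N_n^{-2}]}|\Delta_n^{(k)}|\le C2^{-n}(2D_n^2N_n^2)^k\le C_k2^{-n/2}.
\end{equation}
The following limits therefore exist, with a rate that is uniform in $d$:
\begin{equation}\label{cg}
c_g=\lim_{n\to\infty}\frac{\cP_n^{(g)}(0)}{g!},\qquad\Big|c_g-\frac{\cP_n^{(g)}(0)}{g!}\Big|\le C_g2^{-n/2}\quad(n\ge0).
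\end{equation}

For large $N$ we have $N\ge N_n$ for all $n\le n(N)$. Apply Taylor's formula to each $\Delta_n$ with $n<n(N)$, and sum using \eqref{deriv}:
\[
\Big|\cP_{n(N)}(N^{-2})-\sum_{g<G}\frac{\cP_{n(N)}^{(g)}(0)}{g!}N^{-2g}\Big|\le CN^{-2G}.
\]
Together with \eqref{reduce} and \eqref{cg}, this proves the estimate in \eqref{expansion} and the bound on $c_g$.

\medskip\noindent\textbf{Step 3:} By Lemma~\ref{wick}, the connected functions of two or more of the $\tr Q_l^n(Z)$ vanish as $N\to\infty$ with $n$ fixed. Hence $\cP_n(0)=\prod_l\lim_N\langle\tr Q_l^n(Z)\rangle$. Parts (a)--(c) of Lemma~\ref{embed}, with $M=D_n$ fixed and $N\to\infty$, identify the $l$-th factor as $\varphi(Q_l^n(z(0)))$. Lemma~\ref{flow}, applied to the identity representation, gives $Q_l^n(z(0))\to z_{w_l}$ in norm. This proves the formula for $c_0$.

Finally, insert the expansion (a), for each subfamily of the words, into the definition of $\kappa_r$. This gives an expansion of $\kappa_r$ in powers of $N^{-2}$. By \eqref{cg}, its coefficients are the limits as $n\to\infty$ of the coefficients of the connected function of $\tr Q_1^n(Z),\dots,\tr Q_r^n(Z)$. Those of order less than $r-1$ vanish by Lemma~\ref{wick}. Taking $G=r$ proves (b). \qed

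\section{Thermodynamic Limit}\label{S5}

The constants in Theorems~\ref{exist} and~\ref{limit} do not depend on the number of matrices. We use this to treat a lattice field theory in which the volume and $N$ diverge together.

\subsection{Lattice matrix $\phi^4$ theory}

Fix a dimension $\nu\ge1$ and parameters $\lambda>0$, $\mathsf m\in\R$, $\omega>0$. Place one matrix at each site of $(\Z/K\Z)^\nu$, where $K\ge3$, so that $d=K^\nu$. Let
\begin{equation}\label{lattice}
V=\frac12\sum_{\{j,k\}}(x_j-x_k)^2+\frac12\sum_j\big(\mathsf mx_j^2+\lambda x_j^4\big),\qquad\Gamma=(\omega^2-\Delta_K)^{1/2}.
\end{equation}
The first sum runs over the edges of the lattice, and $\Delta_K$ is the lattice Laplacian. The state \eqref{psi} is then the ground state of the free field of mass $\omega$. We allow $\mathsf m<0$, which gives a double well. In a word, we specify each letter by a site of $\Z^\nu$, a choice of position or momentum, and a time. Sites are read modulo $K$.

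\subsection{Main result}

\begin{Theorem}\label{thermo}
Consider the model \eqref{lattice}, and fix words $w_1,\dots,w_r$ with arbitrary real times. For all $a,G\ge1$ there are $C$ and $N_0$ such that
\[
\Big|\langle O_{w_1}\cdots O_{w_r}\rangle-\sum_{g<G}c_g(K)N^{-2g}\Big|\le CN^{-2G}\qquad(N\ge N_0,\ 3\le K\le N^a).
\]
Each coefficient $c_g(K)$ converges as $K\to\infty$. In particular, let $K=K_N\to\infty$ grow at most polynomially in $N$. Then the correlation function converges to a limit that does not depend on the sequence $K_N$, and this limit is the product of the limits of the $\langle O_{w_l}\rangle$.
\end{Theorem}

\subsection{Proof of Theorem~\ref{thermo}}

For each real $s$, the matrix $\Gamma^s$ is convolution with the periodization of a kernel on $\Z^\nu$. The Fourier transform of that kernel is the smooth function
\[
\Big(\omega^2+\sum_{l=1}^\nu(2-2\cos k_l)\Big)^{s/2},
\]
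so the kernel is summable. Consequently the absolute row sums of $\Gamma^s$ are bounded uniformly in $K$, and its entries at fixed sites converge as $K\to\infty$. By this fact and \eqref{holder}, the hypotheses \eqref{hypV} and \eqref{hypG} hold with a constant $L$ independent of $K$. We enlarge $L$ so that $L\ge\max(a\nu,1/\lambda)$.

Choose $T$ larger than the absolute values of all the times in the words. Theorem~\ref{exist}(c) bounds the master field on $[-T,T]$ by a number $R$ independent of $K$. The expansion now follows from Theorem~\ref{limit}(a).

It remains to prove that $c_g(K)$ converges. The integers $J$ and $n_0$ in the proof of Lemma~\ref{flow} do not depend on $K$. The derivation $\mathcal L$ enlarges the set of sites occurring in a polynomial by at most one lattice step. For fixed $n$ and all large $K$, the polynomials $Q_l^n$ are therefore independent of $K$ and involve a fixed finite set of sites. By the proof of Lemma~\ref{wick}, $\cP_n^{(g)}(0)$ is then a fixed polynomial in finitely many entries of
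\[
\gamma=\frac12\begin{pmatrix}\Gamma^{-1}&\ii\\-\ii&\Gamma\end{pmatrix}.
\]
Hence it converges as $K\to\infty$. The approximation \eqref{cg} is uniform in $K$, so $c_g(K)$ converges too. The last assertion follows by taking $G=1$ and using the product formula for $c_0$. \qed

\end{document}
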